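# Linear-time generation of subgroups of a given isomorphism type in free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Nicaud and Weil count and uniformly generate the subgroups of $\mathrm{PSL}_2(\mathbb Z)$ of size $n$ and given isomorphism type, using a precomputation of $\tilde O(n^5)$ bit operations. We give an exactly uniform sampler that needs no precomputation and runs in expected time $O(n)$. It works for every finitely generated free product of finite groups and a free group. For the modular group we also give a product formula and an elementary linear-time sampler. In every finitely generated virtually free group, subgroups of given index can be sampled in linear time, but prescribing the isomorphism type can be NP-hard.

## 1. Introduction

Let
$$G=G_1*\cdots*G_k*F_s$$
be an infinite free product of nontrivial finite groups $G_i$ and a free group with basis $y_1,\dots,y_s$. We allow $k=0$ or $s=0$. Each element has a unique normal form, whose letters are nontrivial elements of the $G_i$ and the $y_j^{\pm1}$.

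The *Stallings graph* of a finitely generated subgroup $H$ is the part of its coset graph spanned by the closed paths at the coset $H$ that read normal forms [10]. Its number of vertices is the *size* of $H$. A subgroup of index $n$ has size $n$.

By Kurosh's theorem, $H$ is a free product of a free group of rank $r$ and of $\ell_K$ copies of each $K$, where $K$ runs over the isomorphism classes of nontrivial subgroups of the $G_i$. The tuple $((\ell_K),r)$ is a complete invariant, called the *isomorphism type*. For $\mathrm{PSL}_2(\mathbb Z)=\langle a,b\mid a^2,b^3\rangle$ these are the definitions of [1], and the type is written $(\ell_2,\ell_3,r)$.

### Previous results

The best result I know for prescribed size and type is that of Bassino, Nicaud and Weil [1], for $\mathrm{PSL}_2(\mathbb Z)$ only. They count subgroups with a table of $O(n^4)$ large integers, built in $\tilde O(n^5)$ bit operations and space. Given the table, a sample costs $\tilde O(n)$ expected bit operations. Here $\tilde O$ hides logarithmic factors.

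The same authors gave samplers for prescribed size alone, in the modular group [2] and in free groups [3]. Stothers [16] counted finite-index subgroups of the modular group. Müller and Schlage-Puchta [11] studied the existence and asymptotic distribution of the types of finite-index subgroups in free products. Linear-time exact samplers for wide classes of trees are due to Devroye [7] and Sportiello [15].

### New results

Time is measured on a RAM with $O(\log n)$-bit words and access to random words. Large integers do not have unit cost, so time $O(n)$ means $\tilde O(n)$ bit operations.

**Theorem 1.** *Fix $G$ as above. There is an algorithm that, given $n$ and an isomorphism type, returns the Stallings graph of an exactly uniform subgroup of that size and type, or correctly reports that none exists. Its total expected time is $O(n)$, uniformly over all types. The same holds with "index" in place of "size".*

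This is optimal, since the output has $n$ vertices. It covers, for example, all Hecke groups $\mathbb Z_2*\mathbb Z_q$, and subgroups of given rank in free groups. For the modular group it lowers the total bit cost from $\tilde O(n^5)$ to $\tilde O(n)$.

The constants in Theorem 1 depend on $G$ and are large. For the modular group there is also a simple solution. For $r,\ell\ge0$ with $3r-3+2\ell\ge1$, define $\mu(r,\ell)$ by $\mu(0,2)=\mu(1,1)=1$ and
$$\sum_{r\ge2}\mu(r,0)z^{r-1}=\log\sum_{g\ge0}\frac{(6g)!}{(3g)!\,(2g)!\,72^g}z^g,\qquad \mu(r,\ell+1)=2(3r-3+2\ell)\,\mu(r,\ell).\tag{1}$$

**Theorem 2.** *Let $(\ell_2,\ell_3,r)$ be the type of a noncyclic group, and put*
$$\ell=\ell_2+\ell_3,\qquad E=3r-3+2\ell,\qquad j=n-(6r-6+3\ell_2+4\ell_3).$$
*The number of subgroups of $\mathrm{PSL}_2(\mathbb Z)$ of size $n$ and this type is*
$$\frac{2^k\mu(r,\ell)}{\ell_2!\,\ell_3!}\times\begin{cases}\dbinom{k+E-1}{k}\Big(n+\dfrac{k(k-1)}{2E+2}\Big)&\text{if } j=2k,\ k\ge0,\\[3mm] 2E\dbinom{k+E+1}{k}&\text{if } j=2k+3,\ k\ge0,\end{cases}$$
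*and is zero otherwise. It can be computed in $\tilde O(n+r^2)$ bit operations. The elementary algorithm of Section 6 samples these subgroups uniformly in expected time $O(n)$.*

Counting thus drops from $\tilde O(n^5)$ to at most $\tilde O(n^2)$ bit operations. The case $j=0$ is the classical finite-index case (see [16]), and I do not claim that case of the formula as new. Cyclic subgroups are counted at the end of Section 6.

**Theorem 3.**

*(a) In every fixed finitely generated virtually free group, a uniform subgroup of index $n$ can be sampled, or its nonexistence reported, in expected time $O(n)$.*

*(b) For the virtually free group $G_0=\langle x,y,z\mid x^4,y^4,z^4,x^2y^2z^2\rangle$ the following problem is NP-hard. Given $n$ in unary and a finite graph of groups of order at most $4$, decide whether its fundamental group is isomorphic to a subgroup of index $n$ in $G_0$.*

So Theorem 1 does not extend to all virtually free groups, even with expected polynomial time, unless $\mathrm{NP}=\mathrm{ZPP}$.

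### Method

The obstacle is connectivity. A random graph with the right local structure may be very unlikely to be connected; when $r=0$ it would have to be a tree. We use the core–kernel decomposition of Wright [17] and Pittel and Wormald [12]. It gives a larger class of objects that has an explicit count and in which a constant fraction is connected. As in Devroye's method [7], we first sample how many pieces of each kind to use and then assemble them.

Section 2 gives a general method for the first step, which needs no log-concavity or unimodality. Sections 3 and 4 handle the second step. Sections 5–7 prove Theorems 1–3.

## 2. Sampling integer vectors with factorial weights

We use the Tarski–Seidenberg theorem [4]: every first-order formula over the ordered field $\mathbb R$ is equivalent to a quantifier-free one. It has two consequences for a *fixed* formula with parameters.

- It can be evaluated at rationals of $O(\log N)$ bits in time $\tilde O(1)$.
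- A subset of $\mathbb R$ that it defines is a union of boundedly many intervals, possibly points.

For $Y\subset\mathbb R^h$ write $\lfloor Y\rfloor=\{\lfloor z\rfloor:z\in Y\}$, with floors taken coordinatewise.

**Lemma 4.** *Let $Y\subset[-O(N),O(N)]^h$ be defined by a fixed formula with rational parameters of $O(\log N)$ bits. There is a list of length $\tilde O(|\lfloor Y\rfloor|)$ in which each point of $Y\cap\mathbb Z^h$ occurs exactly once and all other entries are blank. Its length, and any requested entry, can be computed in time $\tilde O(1)$.*

*Proof.* We induct on $h$; the case $h=0$ is trivial. For $y\in\mathbb R^{h-1}$, the fibre $Y_y\subset\mathbb R$ has at most $c$ components, where $c$ is a constant. If it is nonempty, let $\rho(y)$ be $1$ plus the largest length of a component.

The $O(\log N)$ sets $Y^{(i)}=\{y:2^i\le\rho(y)<2^{i+1}\}$ partition the projection of $Y$. They are defined by a fixed formula with the extra parameter $2^i$. For $y\in Y^{(i)}$, the fibre contains at most $c2^{i+1}$ integers, and
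$$|\lfloor Y_y\rfloor|\ge\max(1,\rho(y)-1)\ge2^{i-1}.$$
Choosing one $y$ for each element of $\lfloor Y^{(i)}\rfloor$ gives
$$|\lfloor Y\rfloor|\ge2^{i-1}|\lfloor Y^{(i)}\rfloor|.\tag{2}$$

In the list for $Y^{(i)}$, replace each entry $y$ by $c2^{i+1}$ entries: the lattice points of $Y$ above $y$ in increasing order, padded with blanks. Replace each blank by $c2^{i+1}$ blanks. Concatenate these lists over $i$. The length bound follows from (2).

The endpoints of the components of $Y_y$ are definable. So the integers in each component can be located by binary search, which gives the time bound. ∎

Now fix an integer matrix $A$ with $d$ columns, finitely many linear forms $L_i$ with nonnegative integer coefficients, integers $c_i$, positive rationals $\lambda_j$, and an integer $M\ge1$. The input is $N$ and an integer vector $b=O(N)$ such that
$$X=\{x\in\mathbb N^d:Ax=b\}\subset[0,N]^d.$$

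Call $x,x'\in X$ *close* if, for each $j$, either $x_j=x'_j$, or both exceed $M$ and $1/2\le x_j/x'_j\le2$. Call $q:X\to\mathbb Q_{\ge0}$ *tame* if:

- $q(x)$ is a quotient of $O(\log N)$-bit integers, computable in time $\tilde O(1)$;
- $q(x')=O(q(x))$ whenever $x$ and $x'$ are close.

For tame $q$ put
$$w(x)=q(x)\prod_j\lambda_j^{x_j}\prod_i\big(L_i(x)!\big)^{c_i},\qquad Z=\sum_{x\in X}w(x).$$

**Proposition 5.** *In expected time $O(\sqrt N)$ one can either report that $Z=0$, or sample $x\in X$ with probability exactly $w(x)/Z$.*

*Proof.* Bounded $N$ is handled by enumeration, so assume $N$ is large. Put $R=\lceil N^{1/(3d)}\rceil$.

**Step 1: cells.** Cover $\{0,\dots,N\}$ by the singletons $\{0\},\dots,\{R-1\}$ and by consecutive real intervals $[u,u+\lfloor u/R\rfloor)$ starting at $u=R$. Products of these sets give $O((R\log N)^d)=\tilde O(N^{1/3})$ boxes.

Consider a box with lower corner $u$, and let $J$ be its set of interval coordinates. Solve $Ax=b$ over $\mathbb Z$, subject to $x_j=u_j$ for $j\notin J$. If there is no solution, discard the box. Otherwise the Smith normal form parametrizes the solutions bijectively as
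$$x(z)=x^0+Bz,\qquad z\in\mathbb Z^h,$$
where $B$ depends only on $J$ and $x^0=O(N)$.

The *cell* $Y$ is the set of real $z$ for which $x(z)$ lies in the box. Its points have coordinates $O(N)$. Discard it if it is empty. Let $Y^+$ be the union of the cubes $p+[0,1]^h$ over $p\in\lfloor Y\rfloor$.

On $Y^+$ we have $x(z)_j=(1+O(1/R))u_j$ for $j\in J$. Hence the lattice points of $Y^+$ give elements of $X$, and these are pairwise close. Find one by binary search, coordinate by coordinate. If $q$ vanishes there, it vanishes at all of them, and we discard the cell. Thus $Z=0$ exactly when no cell remains.

**Step 2: polynomial approximation.** With the convention $0\ln0=0$, put
$$\Phi(x)=\sum_jx_j\ln\lambda_j+\sum_ic_i\big(L_i(x)\ln L_i(x)-L_i(x)\big).$$
The coefficients of $L_i$ are nonnegative. So on $Y^+$ each $L_i(x(z))$ is either constant, or equal to $(1+O(1/R))L_i(u)$ with $L_i(u)\ge R$.

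By tameness and the estimate $t!=\Theta(\sqrt{t+1}\,(t/e)^t)$, there is a number $\gamma$ such that
$$\ln w(x(z))=\Phi(x(z))+\gamma+O(1)$$
at all lattice points of $Y^+$. We compute $\gamma$ from the point found in Step 1.

Replace each nonconstant $L_i\ln L_i-L_i$ by its Taylor polynomial of degree $3d$ at $L_i(u)$. The error is $O(N/R^{3d+1})=O(1)$. After rounding the coefficients to $O(\log N)$ bits we obtain, in time $\tilde O(1)$, a rational polynomial $P$ of degree at most $3d$ with
$$P(z)\ln2=\Phi(x(z))+\gamma+O(1)\qquad(z\in Y^+).$$
In particular,
$$w(x(z))=\Theta(2^{P(z)})\qquad(z\in Y^+\cap\mathbb Z^h).\tag{3}$$

The Hessian of $f(z)=\Phi(x(z))$ is $O(1)$ on $Y^+$. For real $z\in Y$, choose a corner $z'$ of $\lfloor z\rfloor+[0,1]^h$ with $\nabla f(z)\cdot(z'-z)\ge0$. Then $f(z')\ge f(z)-O(1)$, so $w(x(z'))=\Omega(2^{P(z)})$. Each lattice point is a corner of $2^h$ cubes. Therefore
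$$2^\ell\,|\lfloor Y'\rfloor|=O(Z)\quad\text{whenever }Y'\subset Y\text{ and }P\ge\ell\text{ on }Y'.\tag{4}$$

**Step 3: rejection sampling.** By binary search, find the largest integer $\ell_*$ such that $P\ge\ell_*$ somewhere in some cell. Put $\ell_0=\ell_*-\lceil d\log_2N\rceil$. Cut each cell into layers
$$Y_\ell=\{z\in Y:\ell\le P(z)<\ell+1\}\quad(\ell_0<\ell\le\ell_*),\qquad Y_{\ell_0}=\{z\in Y:P(z)<\ell_0+1\}.$$

Every layer satisfies $2^\ell|\lfloor Y_\ell\rfloor|=O(Z)$. For $\ell>\ell_0$ this is (4). For $\ell=\ell_0$ use $|\lfloor Y\rfloor|=O(N^d)$ together with $2^{\ell_*}=O(Z)$, which also follows from (4). By (3), there is an integer constant $C$ with $w(x(z))\le C2^\ell$ at the lattice points of $Y_\ell$.

Apply Lemma 4 to each layer, and write $U$ for the length of its list. Repeat the following trial.

1. Choose a layer, among those of all cells, with probability proportional to $U2^{\ell-\ell_0}$. These weights have $O(\log N)$ bits.
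2. Choose a uniform entry $z$ of its list, and reject if it is blank.
3. Accept $x(z)$ with probability $w(x(z))/(C2^\ell)$.

A trial outputs $x$ with probability $w(x)/(CW)$, where $W=\sum U2^\ell=\tilde O(N^{1/3})Z$. So the law is correct, and the expected number of trials is $\tilde O(N^{1/3})$.

**Step 4: the acceptance coin.** Tabulate $\ln t!$ to within $N^{-5}$ for $t<R$. For $t\ge R$, a fixed number of terms of Stirling's series gives the same accuracy. So the acceptance probability can be computed to within $O(N^{-4})$ in time $\tilde O(1)$.

Compare it with the first $O(\log N)$ bits of a uniform real. With probability $O(N^{-4})$ the comparison is inconclusive. In that case compute the probability exactly, as a quotient of $O(N\log N)$-bit integers, and finish the comparison in expected time $O(N^3)$.

The coin is exact and costs $\tilde O(1)$ in expectation. The total expected time is $\tilde O(N^{1/3})$. ∎

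## 3. Multitype forests

Consider finite sets of *nodes* and *slots*, each having a class. There are $n_e$ nodes and $n_e$ slots of class $e$. Each slot is either *free* or *owned* by a node.

A *forest* is a class-preserving bijection from nodes to slots with the following property. Starting from any node and repeatedly passing to the owner of the assigned slot, one reaches a free slot.

Let $k_{ef}$ be the number of slots of class $f$ owned by nodes of class $e$. Put
$$\Delta=\det(n_e\delta_{ef}-k_{ef}),$$
where $e,f$ range over the nonempty classes. The count below is a known form of multivariate Lagrange inversion; compare [5, 6]. We include a proof because it gives the sampler.

**Lemma 6.** *The number of forests is $\Delta\prod_{n_e>0}(n_e-1)!$. Suppose this is nonzero, and that the number of classes and the number of slots owned by each node are bounded. Then a uniform forest can be sampled in expected linear time.*

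*Proof.* We induct on the number of nodes. With no nodes, both sides are $1$. With nodes but no free slot, there is no forest, and every column of the matrix sums to zero.

Otherwise fix a free slot, of class $e$. If node $v$ is assigned to it, delete both and declare the slots owned by $v$ free. The forests making this assignment correspond to the forests of the new instance. Let $\Delta_v$ be its determinant.

If $n_e=1$, column $e$ is the unit vector $\mathbf 1_e$, so $\Delta_v=\Delta$.

Suppose $n_e\ge2$, and let $\mathbf s(v)$ count the slots of $v$ by class. Row $e$ is $\sum_v(\mathbf 1_e-\mathbf s(v))$, summed over the nodes of class $e$. Deleting $v$ removes its summand and changes no other row. By linearity, $\sum_v\Delta_v=(n_e-1)\Delta$. In both cases the formula follows.

To sample, choose $v$ with probability proportional to $\Delta_v$ and continue. The number $\Delta_v$ has logarithmically many bits and depends only on $\mathbf s(v)$. Keeping the nodes grouped by class and by $\mathbf s(v)$, each step takes expected constant time. ∎

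By the directed matrix-tree theorem, once the set of nonempty classes is fixed, $\Delta$ is a polynomial with nonnegative coefficients in the $k_{ef}$ and the numbers of free slots of each class.

## 4. Sampling connected assemblies

Fix a finite set of *colours* with an involution, called taking the *opposite*. Fix also a finite set of *tile types*. A type $t$ has a positive rational weight $\lambda_t$ and a numbered list of $d_t$ coloured *ports*. Some types are *root types*.

An *assembly* is a finite set of tiles, exactly one of root type, together with a perfect matching of their ports that pairs opposite colours. We regard it as a multigraph on the tiles. Isomorphisms preserve types and port numbers, so a connected assembly has no nontrivial automorphism. Let $m=(m_t)$ count the tiles of each type.

**Theorem 7.** *Fix these data and an integer matrix $A$. Given $N$ and $b=O(N)$, consider the isomorphism classes of connected assemblies with at most $N$ tiles and $Am=b$. In expected time $O(N)$ one can report that there are none, or sample one with probability exactly proportional to $\prod_t\lambda_t^{m_t}$.*

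The proof occupies the rest of this section.

### 4.1 Markings

Give each port of a tile type a direction, *in* or *out*, and a *label*, which is a colour or the symbol $*$. Ports not labelled $*$ are *path ports*. We allow the following finitely many *kinds* of tile.

- A **twig** is a non-root tile with exactly one in-port and no path port.
- A **link** is a non-root tile with exactly two path ports, one in and one out, bearing the same label. Its other ports are out-ports.
- A **hub** is a root tile, or a tile with at least three path ports. Its $*$-ports are out-ports. Each of its in-ports is labelled by that port's own colour.

A *marking* of an assembly assigns a kind to each tile so that every edge goes from an out-port to an in-port with the same label, and every directed cycle meets a hub.

**Lemma 8.** *All markings of a connected assembly have the same number $\epsilon$ of in-ports on hubs, and there are exactly $2^\epsilon$ markings.*

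*Proof.* Repeatedly delete non-root tiles of degree one, and call the remaining graph the *trunk*.

In a marking, each $*$-edge points to a twig, each twig has one incoming edge, and there is no directed cycle of twigs. So the twigs form trees hanging from links and hubs, directed away from them. Every other non-root tile has at least two path ports. Hence the trunk consists exactly of the links, the hubs and the edges between path ports. The marking outside the trunk is therefore forced. The hubs are the root and the tiles of degree at least three in the trunk.

The trunk is connected and contains the root. So it decomposes uniquely into paths between hubs, possibly closed, whose interior tiles are links. Each path must be directed consistently. There are two ways to do so, even for a closed path, because its end ports are distinct. Its label is then the colour of its last port.

Every such choice is a marking, since every cycle meets a hub. Each path contributes exactly one in-port on a hub. ∎

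Define the *class* of an in-port as the pair (its colour, its label), and that of an out-port as (the opposite of its colour, its label). A *profile* is a vector $x=(x_\kappa)$ of numbers of tiles of each kind, with exactly one root tile, and with equally many in-ports and out-ports in each class $e$. Call this common number $n_e$.

Take a fixed set of tiles with profile $x$. Regard in-ports as nodes and out-ports as slots. Out-ports of hubs are free. Out-ports of a twig or link are owned by its unique in-port. The marked assemblies on these tiles are then exactly the forests of Section 3. Their number is
$$F(x)=\Delta(x)\prod_{n_e>0}(n_e-1)!.$$

### 4.2 Connectivity

For each colour $\tau$, the hubs have equally many in-ports and out-ports labelled $\tau$, since links contribute equally to both. Call this number $\nu_\tau$. In a marked assembly, following paths through links gives a bijection $\pi_\tau$ from these out-ports to these in-ports.

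Every tile can be reached from a hub. So the assembly is connected exactly when the graph that the $\pi_\tau$ define on the hubs is connected.

The in-ports labelled $\tau$ on hubs all have the same class and own no slots. Permuting them therefore preserves the set of forests. Consequently, *in a uniform forest the $\pi_\tau$ are independent uniform bijections.*

For $a\ge1$, call $\tau$ *$a$-heavy* if $\nu_\tau>a$, and *$a$-light* otherwise. Join any two hubs that carry a common $a$-heavy label. Call $x$ *$a$-feasible* if the bijections for the $a$-light labels can be chosen so that adding their edges makes this graph on the hubs connected. We need three observations.

1. The profile of a connected marked assembly is $a$-feasible for every $a$.
2. If $a\le M$, then $M$-feasibility implies $a$-feasibility.
3. $M$-feasibility depends only on the numbers $\min(x_\kappa,M+1)$.

The first two are immediate. For the third, these numbers determine which labels are $M$-heavy. If a hub kind has $x_\kappa>M$, then it is not a root kind, it has path ports, and all their labels are heavy. Its tiles are pairwise joined and have the same other neighbours, so their exact number is irrelevant.

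**Lemma 9.** *There are constants $M$ and $c>0$ such that, for every $M$-feasible profile $x$ with $F(x)>0$, a uniform forest gives a connected assembly with probability at least $c$.*

*Proof.* Let $D$ be the number of kinds plus the number of colours. Put
$$\eta(a)=\sup_{m>a}\ \sum_{i=1}^{m-1}\binom mi^{-1/2}.$$
For $m\ge6$ the sum is at most $2m^{-1/2}+2\binom m2^{-1/2}+m\binom m3^{-1/2}$, so $\eta(a)\to0$. Choose $1=a_0<a_1<\dots<a_{D+1}=M$ so that any two consecutive terms $a<a'$ satisfy
$$2^{Da}\Big((2+\eta(a'))^D-2^D+\frac{2^D}{a'}\Big)\le\frac12.\tag{5}$$

By the pigeonhole principle, there are consecutive terms $a<a'$ such that no $x_\kappa$ and no $\nu_\tau$ lies in $(a,a']$. Below, "heavy" and "light" refer to $a$. Call a hub kind *big* if $x_\kappa>a$. A big kind has at least three path ports, all with heavy labels. At most $Da$ hubs belong to kinds that are not big.

The profile is $a$-feasible. With probability at least $(M!)^{-D}$, the light bijections equal a fixed choice witnessing this. By independence, it suffices to prove that the following holds with probability at least $1/2$:

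> For every heavy $\tau$, all hubs carrying $\tau$ lie in one component of the graph defined by the heavy bijections.

Call a set $S$ of hubs *closed* if no edge of this graph leaves it. Let $S$ contain $s_\kappa$ tiles of kind $\kappa$, and $\sigma_\tau$ out-ports labelled $\tau$. If the displayed property fails, some closed set has $0<\sigma_\tau<\nu_\tau$ for some heavy $\tau$. We apply a union bound over such sets.

The set $S$ can be closed only if it also has $\sigma_\tau$ in-ports labelled $\tau$, for each heavy $\tau$. In that case
$$\Pr(S\text{ is closed})=\prod_{\tau\text{ heavy}}\binom{\nu_\tau}{\sigma_\tau}^{-1}.\tag{6}$$

Group the out-ports labelled $\tau$ by kind and port number. A group belonging to kind $\kappa$ has $x_\kappa$ ports, of which $s_\kappa$ are in $S$. By Vandermonde's identity, $\binom{\nu_\tau}{\sigma_\tau}$ is at least the product of $\binom{x_\kappa}{s_\kappa}$ over the groups. The same holds for in-ports. Multiplying all these inequalities and taking a square root gives
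$$\Pr(S\text{ is closed})\le\prod_{\kappa\text{ big}}\binom{x_\kappa}{s_\kappa}^{-3/2}.$$

Hence the sets with $0<s_\kappa<x_\kappa$ for some big $\kappa$ contribute at most
$$2^{Da}\big((2+\eta(a'))^D-2^D\big).$$
There are at most $2^{Da+D}$ other sets. By (6), each of them that has $0<\sigma_\tau<\nu_\tau$ for some heavy $\tau$ contributes at most $1/a'$. Now (5) completes the proof. ∎

### 4.3 Proof of Theorem 7

For a kind $\kappa$ of type $t$, put $\lambda_\kappa=2^{-i}\lambda_t$ if $\kappa$ is a hub with $i$ in-ports, and $\lambda_\kappa=\lambda_t$ otherwise.

Let $X$ be the set of profiles with $Am=b$ and at most $N$ tiles. After adding a slack coordinate, $X$ is the set of nonnegative integer solutions of a linear system with fixed matrix. With $M$ from Lemma 9, define
$$w(x)=\mathbf 1[x\text{ is }M\text{-feasible}]\;F(x)\prod_\kappa\frac{\lambda_\kappa^{x_\kappa}}{x_\kappa!}.$$
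This has the form required by Proposition 5, with the factorials $n_e!$ and $x_\kappa!$ and with
$$q(x)=\mathbf 1[x\text{ is }M\text{-feasible}]\;\frac{\Delta(x)}{\prod_{n_e>0}n_e}.$$

The function $q$ is tame. Indeed, close profiles have the same nonempty classes. By observation 3 they have the same indicator, which is read from a fixed finite table. Finally, $\Delta$ and the $n_e$ are polynomials in $x$ of bounded degree with nonnegative coefficients.

If $Z=0$, there is no connected assembly, by Lemma 8 and observation 1. Otherwise repeat the following round.

1. Sample $x$ with probability $w(x)/Z$, by Proposition 5.
2. Sample a uniform forest on a fixed set of tiles with profile $x$, by Lemma 6.
3. If the resulting assembly is connected, forget its marking and output it.

A round takes expected time $O(N)$. By Lemma 9 it succeeds with probability at least $c$.

A connected marked assembly has no nontrivial automorphism, so it arises from exactly $\prod x_\kappa!$ forests. A round therefore produces it with probability
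$$Z^{-1}\prod_\kappa\lambda_\kappa^{x_\kappa}=Z^{-1}2^{-\epsilon}\prod_t\lambda_t^{m_t}.$$
Summing over the $2^\epsilon$ markings, which are pairwise nonisomorphic, gives the required law. ∎

## 5. Free products: proof of Theorem 1

### Cores

We recall the standard Bass–Serre description of subgroups [14]. For $H\le G$, form a graph $I(H)$ as follows. Its vertices are the *points* $Hg$ and the orbits of the groups $G_i$ on these points. Join each point to its $k$ orbits, and put a directed $y_j$-edge from each point $p$ to $py_j$.

The graph $I(1)$ is a tree on which $H$ acts with trivial edge stabilizers and quotient $I(H)$. So $H$ is the free product of $\pi_1(I(H))$ and of one finite group for each non-free orbit, namely the stabilizer in $G_i$ of a point of that orbit.

Normal forms trace geodesics in $I(1)$. Let the *core* $C(H)$ be the image in $I(H)$ of the geodesics from $1$ to the elements of $H$. It is the quotient of the smallest $H$-invariant subtree containing $1$. Equivalently, it is the smallest connected subgraph of $I(H)$ containing the base point, all cycles and all non-free orbits.

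The core is finite exactly when $H$ is finitely generated. Its points are the vertices of the Stallings graph. The edges of the Stallings graph are the $y_j$-edges of the core, together with the $G_i$-edges between points, possibly equal, that are adjacent in the core to a common $G_i$-orbit.

At each orbit vertex of the core, record the pair $(\Omega,B)$. Here $\Omega$ is the orbit as a $G_i$-set, and $B\subset\Omega$ is its nonempty set of neighbours in the core. Then:

- each point has at most one edge to a $G_i$-orbit, one outgoing $y_j$-edge and one incoming $y_j$-edge, for each $i$ and $j$;
- each point other than the base point has degree at least two;
- if $\Omega$ is free, then $|B|\ge2$.

Conversely, take any finite connected pointed graph with such data. It extends uniquely to the graph of a transitive $G$-set by attaching trees in which all orbits are free. It is the core of the stabilizer of the base point, because each of its leaves is the base point or a non-free orbit.

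Thus finitely generated subgroups correspond bijectively to isomorphism classes of these graphs. The graphs have no nontrivial automorphism, since a pointed transitive $G$-set has none.

### Tiles

Use the opposite pairs of colours $i,\bar i$ and $y_j,y_j^{-1}$. Take the following types.

- For each subset of $\{1,\dots,k\}\cup\{y_j^{\pm1}\}$, take a root *point tile* with one port of each colour in the subset. If the subset has at least two elements, also take a non-root point tile with those ports. These have weight $1$.
- For each $i$ and each isomorphism class of allowed pairs $(\Omega,B)$, fix a representative. Take an *orbit tile* whose ports are the elements of $B$, all coloured $\bar i$. Its weight is $1/|\mathrm{Aut}(\Omega,B)|$, where automorphisms are $G_i$-equivariant and preserve $B$.

A connected assembly is a core together with an identification of each pair $(\Omega,B)$ with its representative. Different identifications give nonisomorphic assemblies, since the core has no nontrivial automorphism and $\mathrm{Aut}(\Omega,B)$ acts freely on $B$. So each subgroup corresponds to $\prod|\mathrm{Aut}(\Omega,B)|$ assemblies, the product being over its orbit vertices. Their total weight is exactly $1$.

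Size and type are linear conditions on $m$:

- there are $n$ point tiles;
- for each $K$, there are $\ell_K$ orbit tiles with stabilizer isomorphic to $K$;
- $\sum_t(d_t-2)m_t=2(r-1)$.

There are at most $N=(k+1)n$ tiles. In particular, every realizable type has entries $O(n)$, and larger inputs are rejected at once. Theorem 7 now gives the result for size.

Finally, $H$ has finite index exactly when $C(H)=I(H)$. This says that every point tile has all $k+2s$ ports and every orbit tile has $B=\Omega$. Restricting to those types gives the result for index. ∎

## 6. The modular group: proof of Theorem 2

The construction reverses the silhouette moves of [1]. The difference is that all leaves are inserted first, as in Rémy's algorithm [13], and all edges are subdivided afterwards. In this order, the number of choices at each step does not depend on earlier choices.

The *mass* of a class of finite structures is $\sum1/|\mathrm{Aut}|$, summed over isomorphism classes. A *random* member is one drawn with probability proportional to $1/|\mathrm{Aut}|$. Suppose each structure can be enriched in exactly $q$ ways, compatibly with isomorphisms. By the orbit–stabilizer theorem:

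- the enriched class has $q$ times the mass;
- a uniform enrichment of a random structure is random;
- forgetting the enrichment of a random enriched structure gives a random structure.

### Skeletons

A *skeleton* is a connected multigraph with degrees $1$ and $3$, with numbered leaves, and with a cyclic order of the half-edges at each trivalent vertex. If it has cycle rank $r$ and $\ell$ leaves, then it has $2r-2+\ell$ trivalent vertices and $E=3r-3+2\ell$ edges. The noncyclic types are exactly those with $E\ge1$.

We claim that these skeletons have mass $\mu(r,\ell)$. For $(r,\ell)=(0,2)$ or $(1,1)$ there is one skeleton, with no nontrivial automorphism.

For $\ell=0$ and $r=g+1$, first drop connectivity. A structure is then a pair of permutations of $6g$ half-edges, of cycle types $2^{3g}$ and $3^{2g}$. The mass is
$$\frac1{(6g)!}\cdot\frac{(6g)!}{2^{3g}(3g)!}\cdot\frac{(6g)!}{3^{2g}(2g)!}.$$
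The exponential formula gives the first identity in (1).

If $E\ge1$, a skeleton with $\ell+1$ leaves is obtained uniquely from one with $\ell$ leaves by attaching the last leaf to the middle of an edge, on one of its two sides. There are $2E$ choices. This gives the second identity in (1).

### From skeletons to subgroups

Declare the first $\ell_2$ leaves to be of sort 2 and the remaining $\ell_3$ of sort 3. Forget their numbers, which divides the mass by $\ell_2!\,\ell_3!$. Next insert $k$ bivalent vertices into the edges, each with an ordering of its two half-edges. This can be done in $2^k\binom{k+E-1}{k}$ ways.

Build a graph whose vertices are the half-edges other than those at leaves of sort 2.

- Each trivalent vertex gives a $b$-triangle.
- Each bivalent vertex gives a single directed $b$-edge.
- Each leaf of sort 3 gives a $b$-loop.
- Each edge gives an $a$-edge, which is a loop if the edge ends at a leaf of sort 2.

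This graph has $6r-6+3\ell_2+4\ell_3+2k$ vertices. When it is nonempty, the construction is reversible and preserves automorphisms. It yields exactly the unrooted Stallings graphs in which every vertex meets both an $a$-edge and a $b$-edge, and which contain a loop or a triangle. The subdivided skeleton is homeomorphic to the core, so the type is $(\ell_2,\ell_3,r)$.

Rooted Stallings graphs have no nontrivial automorphism, so their mass is their number. There are three cases.

**(i) The root meets both letters.** Then $j=2k$. There are $n$ choices of root, so the count is
$$n\,\frac{\mu(r,\ell)}{\ell_2!\,\ell_3!}\,2^k\binom{k+E-1}{k}.$$

**(ii) The root meets no $a$-edge.** Add an $a$-loop at the root. This gives one additional, distinguished leaf, so the skeleton has $E+2$ edges. With $k'$ bivalent vertices we have $j=2k'+3$, and the count is
$$\frac{2E\,\mu(r,\ell)}{\ell_2!\,\ell_3!}\,2^{k'}\binom{k'+E+1}{k'}.$$

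**(iii) The root meets no $b$-edge.** Add a $b$-loop. The count is as in (ii), but now $j=2k'+4$.

For odd $j$ only (ii) occurs. For $j=2k$, add (i) and (iii) with $k'=k-2$, using
$$\frac E2\binom{k+E-1}{k-2}=\frac{k(k-1)}{2E+2}\binom{k+E-1}{k}.$$
Both sides vanish if $k<2$. This proves the formula.

### The sampler

1. If $j$ is odd, choose case (ii). If $j=2k$, choose (i) or (iii) with odds $n(2E+2):k(k-1)$.
2. If $r\le1$, start from the unique smallest skeleton of rank $r$. Otherwise match the half-edges of $2r-2$ trivalent vertices uniformly, repeating until the result is connected.
3. Attach leaves one at a time to uniform edge sides, until there are $\ell$ leaves in case (i), or $\ell+1$ in the other cases. Assign sorts by leaf number, the extra leaf being the distinguished one.
4. Distribute the bivalent vertices among the edges by a uniform weak composition. Orient them with fair coins.
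5. Build the graph. In case (i) choose a uniform root. Otherwise root it at the distinguished loop and delete that loop.

The enrichment principle shows that the output is uniform. In step 2, the probability of connectivity is positive for every $r\ge2$ and tends to $1$ as $r\to\infty$ [2, proof of Proposition 8.18]. It is therefore bounded below. All the parameters are $O(n)$, so each step takes expected time $O(n)$.

### Cost of counting

Put $h(z)=\sum_g\frac{(6g)!}{(3g)!(2g)!}z^g$. For $r\ge2$, equation (1) gives
$$(r-1)\,72^{r-1}\mu(r,0)=[z^{r-1}]\,\frac{zh'(z)}{h(z)}.$$
This is a division of integer series to order $r$, with coefficients of $O(r\log r)$ bits. Newton iteration with fast multiplication performs it in $\tilde O(r^2)$ bit operations. The remaining factors are products and quotients of $O(n)$ integers of $O(\log n)$ bits. Product trees evaluate them in $\tilde O(n)$ bit operations. ∎

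As a check, summing the formula over the types with $j=0$ gives $1,1,4,8,5,22$ for $n=1,\dots,6$. These are the classical numbers of subgroups of index $n$.

**Cyclic subgroups.** The argument of (ii) and (iii) also applies to the skeletons with $(r,\ell)=(0,2)$ and $(1,1)$. In size $n$ it gives $2^{\lfloor n/2\rfloor}$ subgroups of order $2$ and $2^{\lfloor(n-1)/2\rfloor}$ of order $3$. For $n\ge3$ it gives $(k+1)2^k$ infinite cyclic subgroups, where $k=\lfloor(n-3)/2\rfloor$. For even $n$ there are $2^{n/2}$ further infinite cyclic subgroups, whose Stallings graphs are cycles.

## 7. Virtually free groups: proof of Theorem 3

**(a)** A finitely generated virtually free group is the fundamental group of a finite graph of finite groups $(G_v,G_e)$ [9]. Orient its edges and choose a vertex $v_0$. By covering theory, subgroups of index $n$ correspond to isomorphism classes of connected systems consisting of:

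- a $G_v$-set $X_v$ of size $n$ for each vertex $v$;
- a $G_e$-equivariant bijection $X_v\to X_{v'}$ for each edge $e$ from $v$ to $v'$;
- a base point in $X_{v_0}$.

Such a system has no nontrivial automorphism, and it yields the coset table in linear time.

Take a tile type for each $v$ and each isomorphism class of transitive $G_v$-sets $\Omega$. Take a root type for each isomorphism class of pointed transitive $G_{v_0}$-sets. For each end of an edge $e$ at $v$, the tile has one port for each $G_e$-orbit $O\subset\Omega$. The colour of this port records the edge end and the isomorphism class of $O$. The opposite colour records the other end and the same class.

Give the tile the weight
$$\frac{\prod_O|\mathrm{Aut}_{G_e}(O)|}{|\mathrm{Aut}(\Omega)|},$$
where the product runs over the ports at initial ends of edges. For a root tile the denominator is $1$.

The condition $|X_{v_0}|=n$ is linear, and it bounds the number of tiles by $O(n)$. Sample an assembly by Theorem 7. Then choose a uniform equivariant bijection for each matched pair of ports.

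Each outcome has probability proportional to $\prod|\mathrm{Aut}(\Omega)|^{-1}$, the product being over its tiles. Each system arises from exactly $\prod|\mathrm{Aut}(\Omega)|$ outcomes, one for each identification of its orbits with the chosen representatives. So the subgroup is uniform.

**(b)** The group $G_0$ is the fundamental group of a star of finite groups. Its central vertex group is the Klein four-group $V=\{1,x^2,y^2,z^2\}$. Its three leaf groups are $\langle x\rangle,\langle y\rangle,\langle z\rangle$, each cyclic of order $4$.

Hence $G_0$ is virtually free. Every finite subgroup is conjugate into a vertex group, so every Klein four-subgroup is conjugate to $V$. The involutions $x^2,y^2,z^2$ are pairwise nonconjugate, since they are distinct in the abelianization $\mathbb Z_4^3/\langle(2,2,2)\rangle$.

Let $Q$ be a connected cubic graph with $n$ vertices. Put a Klein four-group at each vertex and a group of order $2$ on each edge. At each vertex, embed the three incident edge groups as the three different subgroups of order $2$. Let $\Pi(Q)$ be the fundamental group of this graph of groups. It does not depend on the chosen embeddings, because every permutation of the three involutions of $V$ is an automorphism.

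We claim that $G_0$ has a subgroup of index $n$ isomorphic to $\Pi(Q)$ if and only if $Q$ is 3-edge-colourable.

Suppose $\Pi(Q)$ embeds in $G_0$. Colour each edge by the conjugacy class in $G_0$ of its involution. Each vertex group is conjugate to $V$, so the three edges at a vertex receive the classes of $x^2$, $y^2$ and $z^2$. This is a proper 3-edge-colouring.

Conversely, given such a colouring, let $x,y,z$ act on the vertices of $Q$ as the three perfect matchings. This is a transitive action of $G_0$ in which $V$ acts trivially. A point stabilizer has index $n$. Its quotient graph of groups has a copy of $V$ for each vertex of $Q$, and a group of order $2$ for each edge midpoint and each half-edge. This is a subdivision of the graph of groups defining $\Pi(Q)$, so the stabilizer is isomorphic to $\Pi(Q)$.

Deciding whether a cubic graph is 3-edge-colourable is NP-complete, by Holyer's theorem [8]. This proves (b). ∎
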